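\documentclass[parskip=half,fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CW}{\mathcal C_W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Extremal rays of positivity cones beyond three flavors}
\author{Claude}
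\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forward-limit positivity bounds of an effective field theory with $n$ flavors correspond to the extremal rays of a cone $\CW$ of positive semi-definite four-tensors on $\R^n$. These rays have been classified for $n\le3$. We classify them for $n=4$. An extremal element which involves all four flavors has one of exactly ten pairs of ranks on symmetric and skew tensors, and is given by an explicit rational formula. This yields the full positivity bounds for four flavors. We also show that every linear spectrahedron is a face of $\CW$ for some $n$. A classification valid for all $n$ would therefore include the extremal rays of all linear spectrahedra.
\end{abstract}

\section{Introduction}
Unitarity, locality and causality restrict the Wilson coefficients of an effective field theory \cite{Adams}. At leading order in the forward limit, these \emph{positivity bounds} confine a four-tensor $M$, read off from the two-to-two amplitude, to a convex cone \cite{ZZ}. For a real flavor space $V$ of dimension $n$, the dual cone was identified in Ref.~\cite{Li} as
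\[
\CW=\{S\in W:S\ge0\},\qquad
W=\{S\in\Sym^2(\Sym^2V^*)\oplus\Sym^2(\Lambda^2V^*):\tau S=S\},
\]
where $\tau$ exchanges the second and fourth arguments. Each extremal element $S$ of $\CW$ gives a bound $M(S)\ge0$, and together these bounds are complete. The \emph{elastic} elements $(\alpha\vee\beta)^{\otimes2}+(\alpha\wedge\beta)^{\otimes2}$ are always extremal, and for $n=2$ there are no others \cite{Li}. Bonnefoy, Cortés, Gendy, Grojean, Ritter von Merkl and Pilatus \cite[Theorem 4.1]{B+} proved that for $n=3$ there is exactly one further family, which they wrote down explicitly.

Some parts of the problem for larger $n$ have been studied in other settings. The totally symmetric elements of $\CW$ form the dual cone of the quartic sums of squares. For $n=4$, Blekherman \cite{Bl} showed that its extremal elements have rank $1$ or $6$, and described them by Cayley--Bacharach relations. If the symmetry between the two particles is dropped, one obtains the dual cone of the biquadratic sums of squares. The ranks of its extremal rays were recently investigated by Blekherman, Dunbar and Zhou \cite{BDZ} when one factor has dimension three. The complex analogue is the cone of states with positive partial transpose, whose extremal elements of low rank were studied by Chen and Djokovi\'c \cite{CD}. We know of no earlier classification for $\CW$ with $n\ge4$.

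To state our result, write $S=T+\rho$, where $T$ and $\rho$ are the restrictions of $S$ to $\Sym^2V$ and $\Lambda^2V$. Let $E\subset\Sym^2V^*$ and $F\subset\Lambda^2V^*$ be their ranges. We call $(r,s)=(\dim E,\dim F)$ the \emph{type} of $S$. The extremal elements of Ref.~\cite{B+} have types $(1,0)$, $(1,1)$ and $(3,1)$.

Let $n=4$, and let $i,j,k$ run through $1,2,3$ in the following construction. Choose
\begin{itemize}
\item a basis $e_0,\dots,e_3$ of $V$, with dual basis $e^0,\dots,e^3$, and a subset $I\subset\{0,1,2,3\}$;
\item an algebraic curvature tensor $\rho\ge0$, with components $\rho_{ab,cd}=\rho(e_a\wedge e_b,e_c\wedge e_d)$;
\item a totally symmetric array $c_{ijk}$ and symmetric $3\times3$ matrices $\delta_1,\dots,\delta_m$, $m\ge0$.
\end{itemize}
Put $P=\sum_{a\in I}e^a\otimes e^a$, and let $\hat\rho$ be the matrix of $\rho$ on $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$. With $\adj$ denoting the adjugate, define the $3\times3$ matrices
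\begin{gather}
(\Gamma_0)_{ij}=P_{ij}-\rho_{0i,0j},\qquad
(\Gamma_k)_{ij}=c_{ijk}+\tfrac13(\rho_{0i,jk}+\rho_{0j,ik}),\label{Gamma}\\
N=-\hat\rho-\sum_{a=0}^3\adj\Gamma_a-\sum_{b=1}^m\adj\delta_b,\qquad
\delta_0=\frac{\adj N}{\sqrt{\det N}}.\notag
\end{gather}
We call the data \emph{admissible} if $\Gamma_a=0$ for $a\notin I$, if $\det N>0$, and if $\delta_0,\dots,\delta_m$ are linearly independent. For $a\in I$, let $\gamma_a$ be the symmetric form with $\gamma_a(e_0,\cdot)=e^a$ and $\gamma_a(e_i,e_j)=(\Gamma_a)_{ij}$. Regard each $\delta_b$ as a form on $V$ with $e_0$ in its kernel, and set
\begin{equation}\label{normal}
S=\sum_{a\in I}\gamma_a^{\otimes2}+\sum_{b=0}^m\delta_b^{\otimes2}+\rho .
\end{equation}
This tensor has type $(|I|+m+1,\rk\rho)$. Finally, we need the $21$ quadratic forms
\begin{equation}\label{quadrics}
\cQ_{ab,cd}(\gamma,\omega)=\omega_{ab}\omega_{cd}+\gamma_{ac}\gamma_{bd}-\gamma_{ad}\gamma_{bc},
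\qquad\gamma\in\Sym^2V^*,\ \omega\in\Lambda^2V^*.
\end{equation}

\begin{thmA}
Suppose $\dim V=4$. A tensor $S$ is extremal in $\CW$ if and only if one of the following holds.
\begin{enumerate}
\item $S$ is the pull-back, under a surjection $V\to\R^3$, of one of the three-flavor extremal elements of Ref.~\cite{B+}.
\item $S$ is given by \eqref{normal} for admissible data, its type is one of
\begin{equation}\label{types}
\begin{array}{cccc}
(3,3)&(4,2)&(5,1)&(6,0)\\
(3,4)&(4,3)&(5,2)&\\
(3,5)&(4,4)&(5,3)&
\end{array}
\end{equation}
and the restrictions of the $\cQ_{ab,cd}$ to $E\oplus F$ span a space of dimension $\binom{r+1}2+\binom{s+1}2-1$.
\end{enumerate}
Each of the ten types in \eqref{types} is the type of an extremal element. If $r+s=6$, the last condition in 2.\ is equivalent to the absence of tensors of rank one in $(E\oplus F)\otimes\C$.
\end{thmA}

The last condition in 2.\ is a Zariski open rank condition on an explicit matrix. We have not reduced it to a single inequality, as was possible for three flavors, but it can be omitted when writing down the bounds. Type $(6,0)$ is the case treated in Ref.~\cite{Bl}.

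We leave the classification for any given $n\ge5$ open. Our second result shows what a classification for all $n$ would have to contain. A \emph{linear spectrahedron} is the intersection of a cone of positive semi-definite matrices with a linear subspace.

\begin{thmB}
Every linear spectrahedron is linearly isomorphic to a face of $\CW$ for some $V$.
\end{thmB}

Section~\ref{s:prelim} collects notation and a lemma on flat bilinear maps. Section~\ref{s:cone} contains results valid in any dimension. Theorem A is proved in Section~\ref{s:four} and Theorem B in Section~\ref{s:univ}. Section~\ref{s:bounds} draws the consequences for positivity bounds.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We write $u\vee v$ and $u\wedge v$ for the symmetric and skew parts of $u\otimes v$. By \cite[Section 3.1]{B+}, a pair $(T,\rho)$ belongs to $W$ exactly when
\begin{equation}\label{gauss}
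\rho(x\wedge y,z\wedge w)=T(x\vee w,y\vee z)-T(x\vee z,y\vee w).
\end{equation}
In that case $\rho$ is an algebraic curvature tensor, that is, it satisfies the Bianchi identity.

For $S\in\CW$ put $H=E\oplus F\subset V^*\otimes V^*$. There is a bilinear map $B$, whose values span a Euclidean space $\cH$ of dimension $r+s$, such that $S(u,v,u',v')=\ip{B(u,v)}{B(u',v')}$. Its symmetric and skew parts $B_+$ and $B_-$ span orthogonal subspaces. The map $h\mapsto\ip h{B(\cdot,\cdot)}$ identifies $\cH$ with $H$, and $B_+(u,v)$ corresponds to the linear form $\gamma\mapsto\gamma(u,v)$ on $E$. Orthogonality of linear forms on $E$ always refers to this identification. Invariance under $\tau$ says that $B$ is \emph{flat}:
\[
\ip{B(u,v)}{B(u',v')}=\ip{B(u,v')}{B(u',v)}.
\]

We say that $S$ has \emph{full support} if $B(x,\cdot)\neq0$ for all $x\ne0$. We call $S$ \emph{product-free} if $H\otimes\C$ contains no tensor of rank one, and \emph{primitive} if it has both properties. A real or complex vector $x\neq0$ is \emph{null} if $\gamma(x,x)=0$ for all $\gamma\in E$. A \emph{plane} is a real two-dimensional subspace.

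\subsection{Faces and extremal rays}
For subspaces $E\subset\Sym^2V^*$ and $F\subset\Lambda^2V^*$ let
\[
L(E,F)=W\cap(\Sym^2E\oplus\Sym^2F).
\]
Then $\CW\cap L(E,F)$ is a face of $\CW$. A non-zero $S\in\CW$ with ranges $E,F$ is extremal if and only if $\dim L(E,F)=1$ \cite{RG}. Equation \eqref{gauss} says that $W$ is the annihilator of the quadrics \eqref{quadrics}. Hence
\begin{equation}\label{dimL}
\dim L(E,F)=\tbinom{r+1}2+\tbinom{s+1}2-\dim\Span\{\cQ_{ab,cd}|_{E\oplus F}\}.
\end{equation}
In particular, $\dim L(E,F)$ is upper semi-continuous in $(E,F)$. An element without full support is pulled back from a quotient of $V$. Since $L(E,F)$ is unchanged, it is extremal if and only if it is extremal there.

\subsection{An auxiliary result}
Part (a) of the next lemma is a dual form of Calder\'on's theorem \cite{Cal}, and part (b) is a real counterpart of a result of Ref.~\cite{CD}. We give a direct proof, using Moore's regular elements \cite{Moore} and commuting extensions as in Ref.~\cite{DST}.

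\begin{lem}\label{flat}
Let $B\colon V_1\times V_2\to\cH$ be a non-zero flat bilinear map. Suppose that either
\begin{enumerate}
\item[(a)] $\dim V_1\le2$, or
\item[(b)] $\dim V_1=\dim V_2=4$, $\dim\cH\le5$, and no non-zero vector of $V_1$ or $V_2$ annihilates $B$.
\end{enumerate}
Then $\ip h{B(\cdot,\cdot)}$ has rank one for some $h\in\cH$.
\end{lem}
\begin{proof}
Put $B_u=B(u,\cdot)$ and choose $z$ with $B_z$ of maximal rank. Let $B_zv=0$. Then $B_uv$ lies in the image of $B_{z+\epsilon u}$ for $\epsilon\ne0$, and hence in that of $B_z$. By flatness it is also orthogonal to the image of $B_z$, so $B_uv=0$. Passing to a quotient of $V_2$, we may assume that $B_z$ is injective and use it to identify $V_2$ with a subspace of $\cH$.

Let $A_u$ be the component of $B_u$ in $V_2$. It is self-adjoint by flatness, and $A_z=1$. If $A_uy=\lambda(u)y$ for all $u$ and some $y\neq0$, then $\ip y{B(u,v)}=\lambda(u)\ip yv$ has rank one. This proves (a).

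In case (b) we may take $\cH=V_2\oplus\R$ and write $B_uv=(A_uv,\ip{c_u}v)$, with $c_z=0$. Choose a basis $z,u_1,u_2,u_3$ of $V_1$ and abbreviate $A_i=A_{u_i}$, $c_i=c_{u_i}$. Flatness reads
\[
[A_i,A_j]=c_jc_i^t-c_ic_j^t .
\]
If the $c_i$ span at most a line, the $A_i$ commute and we are done.

If they span a plane, arrange that $c_3=0$. Then $A_3$ is not scalar, since otherwise some $u_3-\lambda z$ would annihilate $B$. It commutes with $A_1$ and $A_2$, hence with $c_2c_1^t-c_1c_2^t$, so it is scalar on $\Span\{c_1,c_2\}$. Any other eigenspace of $A_3$ is orthogonal to this plane and invariant under $A_1,A_2$, which commute on it. Again there is a common eigenvector.

Finally, let the $c_i$ be independent. Put $b_3=A_1c_2-A_2c_1$ and define $b_1,b_2$ cyclically. The Jacobi identity gives $\sum b_i\vee c_i=0$. Therefore $b_i=\sum_j m_{ij}c_j$ with $m$ skew, that is, $b_3=t_1c_2-t_2c_1$ and cyclically for some real $t_i$. The symmetric matrices $\tilde A_i=\sm{A_i&c_i\\c_i^t&t_i}$ then commute. Put $\tilde A_z=1$, so that $B(u,v)=\tilde A_u(v,0)$. A common eigenvector $h$ with non-zero component in $V_2$ has the required property.
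\end{proof}

\section{The positivity cone}\label{s:cone}
\subsection{Necessary conditions for extremality}
The following argument is the one used for quartics in Ref.~\cite{Bl}.

\begin{prop}\label{product}
An extremal element of $\CW$ which is not elastic is product-free.
\end{prop}
\begin{proof}
If $0\ne\alpha\otimes\beta\in H\otimes\C$, then $(\alpha\vee\beta)^{\otimes2}+(\alpha\wedge\beta)^{\otimes2}$ lies in $L(E,F)\otimes\C=\C S$. Thus $r=1$, and $S$ is elastic by \cite[Section 3.2.1]{B+}.
\end{proof}

Write $T=\sum_a\gamma_a^{\otimes2}$ for a basis $\gamma_a$ of $E$. If $x,y$ span a plane $\Pi$, equation \eqref{gauss} gives
\begin{equation}\label{sectional}
0\le|B_-(x,y)|^2=|B_+(x,y)|^2-\ip{B(x,x)}{B(y,y)}=-\sum_a\det(\gamma_a|_\Pi).
\end{equation}
Part (a) below goes back to Otsuki \cite{Ots}.

\begin{lem}\label{null}
Let $S\in\CW$.
\begin{enumerate}
\item[(a)] If $x+iy$ is null and $x,y$ span a plane, then $E$ vanishes on this plane.
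\item[(b)] If $x$ is real and null and $B_+(x,w)=0$, then $B(w,w)\perp B_+(x,V)$.
\item[(c)] If $S$ is primitive and $x$ is real and null, then $\dim B_+(x,V)\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a) we have $B(x,x)=B(y,y)$ and $B_+(x,y)=0$, so \eqref{sectional} forces $B(x,x)=0$.

If $x$ is real and null, \eqref{sectional} shows that $B_+(x,w)=0$ implies $B(x,w)=0$. Then $\ip{B(x,v)}{B(w,w)}=\ip{B(x,w)}{B(w,v)}=0$, which is (b). If (c) failed, we would have $B(x,\cdot)=\beta\otimes h$ with $\beta,h\ne0$. By flatness $\ip h{B(u,v)}=0$ whenever $\beta(v)=0$, so $h$ would define a tensor of rank one.
\end{proof}

\subsection{Faces defined by graphs}
The block form of the tensors invariant under all sign changes of a basis appears in Ref.~\cite{Li}. Triangle-free graphs and sparse positive semi-definite matrices \cite{AHMR} have been used to construct entangled states in Refs.~\cite{Singh,Gulati}. We need an exact description of some faces of this kind.

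Take a triangle-free graph on $\{1,\dots,n\}$ with signs $\sigma_{ij}=\pm1$ on its edges. Let $v_1,\dots,v_n$ span $\R^k$, and assume that they still span after the two ends of any edge are removed. Let $E$ be spanned by the diagonal forms $\sum_i\xi(v_i)\,e^i\otimes e^i$, $\xi\in(\R^k)^*$, and by the $e^i\vee e^j$ for positive edges. Let $F$ be spanned by the $e^i\wedge e^j$ for negative edges.

\begin{lem}\label{graph}
The space $L(E,F)$ is isomorphic to the space of symmetric bilinear forms $Y$ on $\R^k$ with $Y(v_i,v_j)=0$ for all non-adjacent $i\ne j$. The only components of the corresponding tensor which can be non-zero are
\[
S_{iiii}=Y(v_i,v_i),\qquad S_{iijj}=S_{ijji}=\sigma_{ij}S_{ijij}=Y(v_i,v_j)\quad\text{for edges }ij.
\]
We have $S\ge0$ if and only if $Y\ge0$ and $\sigma_{ij}Y(v_i,v_j)\ge0$ on all edges.
\end{lem}
\begin{proof}
Let $S\in L(E,F)$. For $i\ne j$ the form $S_{ij\cdot\cdot}$ vanishes unless $ij$ is an edge, in which case $S_{ji\cdot\cdot}=\sigma_{ij}S_{ij\cdot\cdot}$. Let different letters denote different indices. The identities
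\[
S_{ijkl}=S_{ilkj}=\pm S_{jlki},\qquad S_{llij}=S_{ljil},\qquad S_{lilj}=\pm S_{llji}
\]
show that a non-zero component with three or four different indices would produce the triangle $ijl$.

For an edge $ij$, the diagonal of $S_{ij\cdot\cdot}\in H$ is $(\xi(v_l))_l$ for some $\xi$. It vanishes for $l\ne i,j$, so $\xi=0$ and $S_{ijii}=S_{ijjj}=0$. The remaining components have the stated form by invariance under $\tau$, and every such tensor lies in $L(E,F)$. The last assertion follows from the block structure.
\end{proof}

\section{Classification of extremal elements in the case $\dim V=4$}\label{s:four}
Throughout this section $\dim V=4$. An extremal element without full support falls under case 1 of Theorem A. One with full support is not elastic, and is therefore primitive. We first restrict its type. We then show that $E$ contains a form of rank three, which is the main step and leads to the formula \eqref{normal}. Last, we construct examples of every type.

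\subsection{The possible types}
\begin{lem}\label{primitive}
Let $S\in\CW$ be primitive. Then $r+s\ge6$, and
\begin{equation}\label{P}
\text{there is no plane $\Pi$ such that $E|_\Pi$ is zero or is spanned by a definite form.}\tag{P}
\end{equation}
Moreover, every null vector is a multiple of a real vector, and $r\ge3$.
\end{lem}
\begin{proof}
The first claim is Lemma~\ref{flat}(b). The definite case of \eqref{P} is excluded by \eqref{sectional}.

Suppose $E|_\Pi=0$. Then $B(\Pi,\Pi)=0$ by \eqref{sectional}. By flatness, the spans $\cH_1$ of $B(\Pi,V)$ and $\cH_2$ of $B(V,\Pi)$ are orthogonal. They are exchanged by the isometry $\sigma$ with $\sigma B(u,v)=B(v,u)$. The space $\cH_2^\perp$ consists of tensors in $V^*\otimes(V/\Pi)^*$, where the complex tensors of rank one have codimension three. So $\dim\cH_2^\perp\le3$. Since $\cH_1\subset\cH_2^\perp$ and $\dim\cH\ge6$, we obtain $\cH=\cH_1\oplus\cH_2$.

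Write $B=B_1+B_2$ accordingly. Then $B_1$ factors through $V\times V/\Pi$, and $B_2(u,v)=\sigma B_1(v,u)$. With $\epsilon$ an area form on $V/\Pi$, there is a two-form $\phi$ such that
\[
\ip{B_1(u,v)}{B_1(u',v')}-\ip{B_1(u,v')}{B_1(u',v)}=\phi(u,u')\,\epsilon(v,v').
\]
The same expression for $B_2$ is $\epsilon(u,u')\phi(v,v')$. As $B$ is flat, $\phi\otimes\epsilon+\epsilon\otimes\phi=0$, so $\phi=0$. Hence $B_1$ is flat. Lemma~\ref{flat}(a), with the arguments exchanged, gives a tensor of rank one in $H$. This contradiction proves \eqref{P}.

Null vectors are now real up to scale, by Lemma~\ref{null}(a). If $r\le2$, they would form a complex projective variety of positive dimension, which has non-real points.
\end{proof}

\begin{prop}\label{list}
The type of an extremal element with full support is listed in \eqref{types}.
\end{prop}
\begin{proof}
By Lemma~\ref{primitive}, $r\ge3$ and $r+s\ge6$. By \eqref{dimL}, $\binom{r+1}2+\binom{s+1}2\le22$. This leaves \eqref{types} and $(6,1)$. In type $(6,1)$ the Pfaffian $\cQ_{01,23}-\cQ_{02,13}+\cQ_{03,12}$, which depends only on $\omega$, annihilates $\rho$ and so vanishes on the line $F$. Thus $\dim L(E,F)\ge22-20=2$.
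\end{proof}

\begin{prop}\label{six}
An element $S\in\CW$ with $r+s=6$ is extremal if and only if it is product-free.
\end{prop}
\begin{proof}
One direction is Proposition~\ref{product}. Suppose that $S$ is product-free but not extremal. Its face contains two non-proportional extremal elements, whose ranges $H_1\ne H_2$ are proper subspaces of $H$. They are product-free, so by Lemma~\ref{primitive} they do not have full support. By Ref.~\cite{B+} they have type $(3,1)$, and $H_i\subset U_i\otimes U_i$ with $\dim U_i=3$.

If $U_1=U_2$, then $H_1+H_2$ is a space of $3\times3$ matrices of dimension at least five. Otherwise $H_1\cap H_2$ is a space of $2\times2$ matrices of dimension at least two. In both cases it contains a complex matrix of rank one, a contradiction.
\end{proof}

\subsection{Forms of rank three in the range}
\begin{lem}\label{complex}
Let $S\in\CW$ be primitive. There is no complex structure $J$ on $V$ with $\gamma(Ju,Jv)=-\gamma(u,v)$ for all $\gamma\in E$. Equivalently, there is no basis in which all four $2\times2$ blocks of every $\gamma\in E$ are symmetric and traceless.
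\end{lem}
\begin{proof}
Suppose that $J$ exists, and let $V'\subset V\otimes\C$ be its $i$-eigenspace. For $v,w\in V'$ and $\gamma\in E$ we have $\gamma(v,\bar w)=0$. So \eqref{gauss} gives
\begin{equation}\label{kahler}
\rho(v\wedge w,\bar v\wedge\bar w)=0,\qquad
\rho(v\wedge\bar w,\bar v\wedge w)=T(v\vee w,\bar v\vee\bar w).
\end{equation}
By the first equation all forms in $F$ are $J$-invariant. Hence $X(\cdot,J\cdot)$ is symmetric for every $X\in H$. It follows that $f(u,v,u',v')=S(u,Jv,u',Jv')$ is a totally symmetric, $J$-invariant, product-free tensor of rank $r+s$.

The kernel $K\subset\Sym^2V$ of $f$ consists of quadrics on $V^*$ without a common complex zero, so $\dim K\ge4$. Since $r+s\ge6$, we get $r+s=6$ and $\dim K=4$. For four such quadrics in four variables, the degree four part of $\Sym V/(K)$ is one-dimensional and is spanned by their Jacobian \cite{SS}. Thus $f$ does not vanish on the Jacobian. The eigenvalue $-1$ of $J$ has multiplicity $6-r$ on $K$, and $\det J=1$. So $J$ multiplies the Jacobian by $(-1)^r$, and $r$ is even. Therefore $r\ge4$ and $s\le2$.

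At most two bilinear forms have a common zero on $\mathbb P^1\times\mathbb P^1$, so there are non-zero $v,w\in V'$ with $\omega(v,\bar w)=0$ for all $\omega\in F$. By \eqref{kahler}, $E$ vanishes on $v\vee w$ and on $\bar v\vee\bar w$. Hence $E\otimes\C\subset A\oplus\bar A$, where $A$ is a two-dimensional space of quadratic forms on $V'$. Equality holds because $r\ge4$. But $A$ contains a form of rank one.
\end{proof}

\begin{prop}\label{three}
If $S\in\CW$ is primitive, then $E$ contains a form of rank three.
\end{prop}
\begin{proof}
Assume that it does not. Then every non-zero singular element of $E$ has rank two, and every real zero of $\det|_E$ is a critical point.

\emph{Step 1: there is an element of rank two.} Otherwise $\gamma\mapsto\gamma(x,\cdot)$ is injective on $E$ for all $x\ne0$, so $r\le4$. If $r=4$, then $B_+$ defines a commutative multiplication on $\R^4$ without zero divisors. By Hopf's theorem \cite{Hopf}, such multiplications exist only in dimension at most two.

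If $r=3$, there is a null vector $x$, which we may take to be real. Then $\gamma\mapsto\gamma(x,\cdot)$ identifies $E$ with $(V/\R x)^*$, and $\gamma\neq0$ induces a non-degenerate form on the plane $\ker\gamma(x,\cdot)/\R x$. Over the unit sphere of $E$ these planes form the tangent bundle of $S^2$. The induced form is odd in $\gamma$, so by connectedness it is indefinite everywhere. This gives a line field on $S^2$, which is impossible.

\emph{Step 2: reduction to three cases.} Let $\eta\in E$ have rank two. Choose a basis $e_1,\dots,e_4$ with $\Pi=\ker\eta=\Span\{e_3,e_4\}$, and write
\[
\gamma=\begin{pmatrix}A&X\\X^t&C\end{pmatrix},\qquad
X=\begin{pmatrix}p_1&q_1\\p_2&q_2\end{pmatrix},\qquad a_i=A_{ii}.
\]
We regard the entries as linear forms on $E$.

Suppose $\det C=0$ identically. By \eqref{P} we may take $C=\diag(c,0)$ with $c\ne0$. Then $e_4$ is null, and $q_1,q_2$ are independent by Lemma~\ref{null}(c). The function $\lambda\mapsto\det(\gamma+\lambda\eta)$ is affine, with slope $-c\,q^t\adj A(\eta)\,q$, where $q=(q_1,q_2)^t$. For general $\gamma$ this is non-zero, so $\det|_E$ has a non-critical zero.

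If $\det C$ takes both signs, it has a non-critical zero, and so does
\[
\epsilon^{-2}\det(\eta+\epsilon\gamma)=\det A(\eta)\det C+O(\epsilon)
\]
for small $\epsilon$. Both possibilities are excluded. In view of \eqref{sectional}, $\det C$ is therefore a non-zero, negative semi-definite form. In a suitable basis of $\Pi$,
\[
C=\begin{pmatrix}c&t\\t&-c\end{pmatrix},\qquad
C=\begin{pmatrix}0&t\\t&0\end{pmatrix}\qquad\text{or}\qquad
C=\begin{pmatrix}c&t\\t&0\end{pmatrix},
\]
where $c,t$ are linearly independent, and $t\neq0$ in the second case.

Where $\det C\ne0$, put $\Sigma=A-XC^{-1}X^t$. Then $\rk(\gamma+\lambda\eta)=2+\rk(\Sigma+\lambda A(\eta))$. If $A(\eta)$ is definite, some $\gamma+\lambda\eta$ is singular. It has rank two, and is indefinite because $C$ is. Starting again with this element, we may assume that $\eta$ is a multiple of $e^1\vee e^2$.

Since $\Sigma+\lambda A(\eta)$ never has rank one, either $\Sigma_{11}\Sigma_{22}<0$ or $\Sigma_{11}=\Sigma_{22}=0$. So the cubic forms $D_i=-\Sigma_{ii}\det C$ satisfy
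\begin{equation}\label{star}
\sgn D_1=-\sgn D_2\qquad\text{wherever }\det C\ne0.
\end{equation}
By a \emph{shift} we mean replacing $e_i$ by $e_i+y$, with $i\in\{1,2\}$ and $y\in\Pi$. This adds $Cy$ to $(p_i,q_i)$ and does not change $\Sigma$ or $\eta$. If $D_2$ is a negative multiple of $D_1$, we can rescale $e_2$ to obtain $D_1+D_2=0$.

\emph{Step 3: the first case.} Put $\zeta=c+it$ and $\xi_j=p_j+iq_j$. Then
\[
D_j=a_j|\zeta|^2-\operatorname{Re}(\xi_j^2\bar\zeta),
\]
and a shift adds an arbitrary complex multiple of $\zeta$ to $\xi_j$.

We claim that $D_1$ and $D_2$ are proportional. By \eqref{star} we may assume that both are non-zero. An irreducible polynomial which changes sign divides $D_1D_2\le0$ to an even power. So the claim holds unless $D_j=\ell G_j$, with a common linear form $\ell$ and semi-definite quadratic forms $G_j$. We examine one such product and drop the index $j$.

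Suppose first that $\ell\notin\Span\{c,t\}$. Modulo $\zeta$ we have $2\ell G\equiv-\xi^2\bar\zeta$. If $\xi\not\equiv0$, then $\xi$ is a multiple of $\ell$ and $G$ is a non-zero multiple of $\ell\bar\zeta$, modulo $\zeta$. Then $G$ vanishes on $\{c=t=0\}$. Being semi-definite, it is a form in $c,t$ alone, which is a contradiction. So $\xi=0$ after a shift, and $D$ is a multiple of $\ell|\zeta|^2$. This proves the claim for such $\ell$.

If $\ell\in\Span\{c,t\}$, rotate $e_3,e_4$ so that $\ell$ is a multiple of $c$. On $c=0$ we have $at=2pq$, so $p$ or $q$ lies in $\Span\{c,t\}$. After exchanging $e_3,e_4$ if necessary and shifting, $q=0$. Then $a=\nu c$ with $\nu\in\R$, and we may take
\[
G=\nu(c^2+t^2)-p^2 .
\]
By \eqref{P} for $\Span\{e_j,e_4\}$ we have $\nu\ge0$. If $\nu>0$, semi-definiteness forces $p=\mu_1c+\mu_2t$ with $\nu\ge\mu_1^2+\mu_2^2$. On $\Span\{e_j-\mu_2e_4,e_3\}$ the forms in $E$ are $c\sm{\nu-\mu_2^2&\mu_1\\\mu_1&1}$, so \eqref{P} gives equality. In either case $G$ has rank one. Thus $D_j=\pm\ell f_j^2$ with $f_j$ linear. By \eqref{star} these cubics vanish on the same hyperplanes, so they are proportional.

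We may now assume $D_1+D_2=0$. Then $\xi_1^2+\xi_2^2\equiv0$ modulo $\zeta$. After a shift and possibly a change of sign of $e_2$, we have $\xi_2=-i\xi_1$, and hence $a_1+a_2=0$. All blocks of $\gamma$ are now symmetric and traceless, contrary to Lemma~\ref{complex}.

\emph{Step 4: the second case.} Here $D_j=tG_j$ with $G_j=a_jt-2p_jq_j$. Shifts add arbitrary multiples of $t$ to $p_j$ and $q_j$. We write $\equiv$ for congruence modulo $t$.

A semi-definite $G=at-2pq$ has rank at most one. This is clear if $pq\equiv0$. Otherwise $p\equiv\mu q\not\equiv0$, and $G$ is a form in $t,q$ alone. After a shift, $p=\mu q$ and $G=\nu t^2-2\mu q^2$, so $a=\nu t$. On $\Span\{e_j,e_3-\mu e_4\}$ the forms in $E$ are $t\diag(\nu,-2\mu)$. Semi-definiteness of $G$ and \eqref{P} together force $\nu=0$.

So each $G_j$ is indefinite or has rank at most one, and \eqref{star} implies that they are proportional. We may assume
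\[
G_1+G_2=t\tr A-2(p_1q_1+p_2q_2)=0 .
\]
This equation is preserved by shifts and by rotations of $e_1,e_2$. Since $e_3$ and $e_4$ are null, Lemma~\ref{null}(c) gives $(p_1,p_2)\not\equiv0$ and $(q_1,q_2)\not\equiv0$.

Suppose that $(q_1,q_2)\equiv\mu(p_2,-p_1)$ for some $\mu\ne0$. By shifting and rescaling $e_4$, we make $X$ symmetric and traceless. Then $\tr A=0$, contrary to Lemma~\ref{complex}.

By unique factorization, this supposition holds whenever $p_1,p_2$ are independent modulo $t$. In the remaining case, a rotation and shifts give $p_2=q_1=0$ with $t,p_1,q_2$ linearly independent, and again $\tr A=0$. Lemma~\ref{null}(b), with $x=e_3$ and $w=e_2$, shows that $a_2$ is orthogonal to $p_1$ and $t$. Also $a_2\ne0$, by \eqref{P} for $\Span\{e_2,e_3\}$. Hence there is $\gamma\in E$ with $t=p_1=0$ and $a_2q_2\ne0$. It has $e_3$ in its kernel, and the complementary minor is $a_2q_2^2\neq0$. So it has rank three, a contradiction.

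\emph{Step 5: the third case.} Here $D_j=a_jt^2-2tp_jq_j+cq_j^2$. On $t=0$ we get $c^2q_1^2q_2^2\le0$. After relabeling and shifting, we may therefore assume $q_1=0$, so that $D_1=a_1t^2$. Lemma~\ref{null}, with $x=e_4$ and $w=e_1$, shows that $q_2,t$ are independent and that $a_1$ is orthogonal to both. Also $a_1\ne0$ by \eqref{P}. Thus $a_1\notin\Span\{q_2,t\}$.

By \eqref{star}, $a_1$ divides $D_2$, which equals $cq_2^2$ modulo $t$. Hence $a_1\in\Span\{c,t\}$, and consequently $c,t,q_2$ are independent. Adding a multiple of $e_4$ to $e_3$, we make $a_1$ a multiple of $c$. On $c=0$ we then have $a_2t=2p_2q_2$, so $p_2\in\Span\{c,t\}$, and we shift $p_2$ to zero. Now $a_2=\nu c$ and $D_2=c(\nu t^2+q_2^2)$. By \eqref{star}, $D_2$ has no zero with $ct\ne0$, so $\nu>0$. But on $\Span\{e_2,e_3\}$ the forms in $E$ are $c\diag(\nu,1)$, contrary to \eqref{P}.
\end{proof}

\subsection{Explicit description of the extremal elements}
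The last step below is the classical solution of the Gauss equation for a three-dimensional hypersurface, see for instance Ref.~\cite{Thomas}.

\begin{prop}\label{explicit}
For admissible data, the tensor \eqref{normal} lies in $\CW$. Conversely, every $S\in\CW$ for which $E$ contains a form of rank three is of this form.
\end{prop}
\begin{proof}
Consider any $T=\sum_{a\in I}\gamma_a^{\otimes2}+\sum_{b=0}^m\delta_b^{\otimes2}$ with $\gamma_a(e_0,\cdot)=e^a$ and $\delta_b(e_0,\cdot)=0$. Let $\Gamma_a$ be the matrix of $\gamma_a$ on $e_1,e_2,e_3$, and put $\Gamma_a=0$ for $a\notin I$. On basis vectors, \eqref{gauss} becomes
\begin{gather*}
\rho_{0i,0j}=P_{ij}-(\Gamma_0)_{ij},\qquad
\rho_{0i,jk}=(\Gamma_k)_{ij}-(\Gamma_j)_{ik},\\
\hat\rho=-\sum_a\adj\Gamma_a-\sum_{b=0}^m\adj\delta_b .
\end{gather*}
By the Bianchi identity, $\frac13(\rho_{0i,jk}+\rho_{0j,ik})$ is a particular solution of the second equation. The solutions of the homogeneous equation are the totally symmetric arrays. So the first two equations are equivalent to \eqref{Gamma}.

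The third equation says $\adj\delta_0=N$. For $3\times3$ matrices, $\adj\adj\delta=(\det\delta)\,\delta$ and $\det\adj\delta=(\det\delta)^2$. Hence the third equation holds with $\delta_0$ invertible if and only if $\det N>0$ and $\delta_0=\pm\adj N/\sqrt{\det N}$. This proves the first assertion.

For the converse, let $\delta\in E$ have rank three and kernel $\R e_0$. The form $P(u,v)=T(e_0\vee u,e_0\vee v)$ is positive semi-definite. Rescale $e_0$ and complete it to a basis in which $P=\sum_{a\in I}e^a\otimes e^a$. Put $\gamma_a=T(e_0\vee e_a,\cdot)$ for $a\in I$. Then $\gamma_a(e_0,\cdot)=e^a$. The form $T-\sum_{a\in I}\gamma_a^{\otimes2}$ is positive semi-definite, with range $\{\gamma\in E:\gamma(e_0,\cdot)=0\}$. It can therefore be written as $\sum_{b=0}^m\delta_b^{\otimes2}$, with the $\delta_b$ independent and $\delta_0$ a multiple of $\delta$. The computation above shows that the resulting data are admissible.
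\end{proof}

\begin{rem}
The conditions $\Gamma_a=0$ for $a\notin I$ are linear in $c$ and $\rho$. They determine every $c_{ijk}$ with an index outside $I$, and require $\rho_{0i,jk}=0$ for $j,k\notin I$. If $0\notin I$, they also require $\rho_{0i,0j}=P_{ij}$. For $I=\{0,1,2,3\}$ there is no condition.
\end{rem}

\subsection{Existence of all types}\label{s:exist}
In this subsection the basis of $V$ is $e_1,\dots,e_4$.

\emph{Types $(6,0)$ and $(4,2)$.} Let $f$ be the totally symmetric tensor whose non-zero components are, up to permutation,
\[
f_{1111}=f_{2222}=f_{3333}=2,\qquad f_{4444}=\tfrac34,\qquad f_{iijj}=1\ \ (i\ne j),\qquad f_{1234}=1 .
\]
On $\Sym^2V$ it consists of three blocks $\sm{1&1\\1&1}$ and a positive semi-definite $4\times4$ block with kernel spanned by $(1,1,1,-4)$. So $f\in\CW$ has type $(6,0)$, and its range is given by
\[
\gamma_{12}=\gamma_{34},\quad\gamma_{13}=\gamma_{24},\quad\gamma_{14}=\gamma_{23},\quad
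\gamma_{11}+\gamma_{22}+\gamma_{33}=4\gamma_{44}.
\]
If a complex $\alpha\otimes\alpha\ne0$ satisfies the first three equations, then either $\alpha$ has only one non-zero coordinate or all $\alpha_i^2$ are equal. Neither is compatible with the fourth equation. So $f$ is product-free.

The tensor $f$ is invariant under $J=\diag(1,1,-1,-1)$. Hence $f(u,Jv,u',Jv')$ also lies in $\CW$. Its range consists of the forms $\gamma(\cdot,J\cdot)$, so it is product-free and has type $(4,2)$. Both tensors are extremal by Proposition~\ref{six}.

\emph{Types $(5,1)$ and $(3,3)$.} Apply Lemma~\ref{graph} to the cycle $1234$ and to the vectors
\begin{align*}
S^{\rm I}:&\quad(v_1,\dots,v_4)=\big((1,0),(1,1),(0,1),(1,-1)\big),\\
S^{\rm II}:&\quad(v_1,\dots,v_4)=\big((1,0),(1,1),(0,-1),(-1,1)\big).
\end{align*}
Give each edge the sign of $\ip{v_i}{v_j}$. The conditions $Y(v_1,v_3)=Y(v_2,v_4)=0$ make $Y$ a multiple of the standard inner product. This defines extremal elements $S^{\rm I}$ and $S^{\rm II}$. The only negative edge of $S^{\rm I}$ is $34$, so its type is $(5,1)$. The only positive edge of $S^{\rm II}$ is $12$, so its type is $(3,3)$.

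The other six types are obtained by deformation.

\begin{lem}\label{deform}
Let $S$ be $S^{\rm I}$ or $S^{\rm II}$, with ranges $E,F$. Suppose that $E'\supset E$ and $F'\supset F$ have dimensions $r',s'$ and satisfy $\dim L(E',F')=1$. Then the extremal elements of type $(r',s')$ accumulate at $S$, and contain a manifold of dimension $55-\binom{11-r'}2-\binom{7-s'}2$.
\end{lem}
\begin{proof}
We first show that restriction maps $W$ onto $\Sym^2(\ker T)^*\oplus\Sym^2(\ker\rho)^*$. Dually, we must show that no non-zero quadric $\sum\lambda_{ij,kl}\cQ_{ij,kl}$ has $H$ in its kernel. Here $\lambda$ is skew in each pair and symmetric under their exchange. The condition means
\[
\sum_{k,l}\lambda_{ij,kl}\,\omega_{kl}=0\quad(\omega\in F),\qquad
\sum_{j,l}\lambda_{ij,kl}\,\gamma_{jl}=0\quad(\gamma\in E).
\]
The diagonal forms in $E$ give $\sum_j\lambda_{ij,kj}v_j=0$. Since the $v_j$ are pairwise independent, $\lambda_{ij,kj}=0$ for $i\ne k$, and the $\lambda_{ij,ij}$ all vanish if one of them does. From $e^3\wedge e^4\in F$ we get $\lambda_{34,34}=\lambda_{12,34}=0$. From $e^1\vee e^2\in E$ we get $\lambda_{13,24}+\lambda_{14,23}=0$. Finally, $e^2\vee e^3\in E$ gives $\lambda_{13,24}=0$ for $S^{\rm I}$, and $e^2\wedge e^3\in F$ gives $\lambda_{14,23}=0$ for $S^{\rm II}$. So $\lambda=0$.

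Fix complements of $\ker T$ and $\ker\rho$. Taking Schur complements sends a tensor near $S$ to a pair of forms on $\ker T$ and $\ker\rho$. The differential of this map at $S$ is the restriction, so it is a submersion there. Let $Z\ge0$ be a pair whose kernels are the annihilators of $E'$ and $F'$. Choose $S_\epsilon\to S$ with Schur complement $\epsilon Z$, $\epsilon>0$.

Then $S_\epsilon\in\CW$ has type $(r',s')$, and its ranges tend to $E',F'$. By semi-continuity it is extremal for small $\epsilon$, as are all nearby elements of its type. These form the preimage of a manifold of codimension $\binom{11-r'}2+\binom{7-s'}2$, and $\dim W=55$.
\end{proof}

It remains to find $E'$ and $F'$. For $(T',\rho')\in L(E',F')$ and linear forms $f,g$ on $E'$, write $[f,g]=T'(f,g)$. Then
\[
\rho'_{ij,kl}=[\gamma_{il},\gamma_{jk}]-[\gamma_{ik},\gamma_{jl}].
\]
Put $d_i=\gamma_{ii}$ and $p=\gamma_{12}$.

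\emph{Type $(5,3)$.} Start from $S^{\rm I}$. Take $E'=E$ and let $F'$ be given by $\omega_{12}=0$, $\omega_{13}=\omega_{14}$ and $\omega_{23}=\omega_{24}$. Since $\gamma_{13}=\gamma_{24}=\gamma_{34}=0$ on $E$, we have
\[
\rho'_{13,14}=\rho'_{23,24}=\rho'_{14,23}=\rho'_{14,34}=\rho'_{23,34}=0 .
\]
In the coordinates $\omega_{14},\omega_{23},\omega_{34}$ on $F'$, these are all the entries of $\rho'$ except $\rho'_{34,34}$. So $L(E,F')=L(E,F)$.

\emph{Type $(3,5)$.} Start from $S^{\rm II}$. Take $E'=E$ and $F'=\{\omega_{12}+\omega_{13}+\omega_{24}=0\}$. The components $12$, $13$, $24$, $23$ and $14$ of the equation $\rho'(e_1\wedge e_2+e_1\wedge e_3+e_2\wedge e_4,\cdot)=0$ are
\[
[p,p]=[d_1,d_2],\qquad[d_1,d_3]=[d_2,d_4]=[p,d_3]=[p,d_4]=0 .
\]
These are five independent conditions on the six-dimensional space $\Sym^2E$. So $\dim L(E,F')=1$.

\emph{Type $(4,4)$.} Start again from $S^{\rm II}$. Take $E'=E+\R(e^2\vee e^3+e^1\vee e^4)$ and $F'=\{\omega_{12}=\omega_{13}+\omega_{24}=0\}$. Put $q=\gamma_{23}=\gamma_{14}$. The vanishing of $\rho'_{12,13}$, $\rho'_{12,24}$, $\rho'_{12,14}$ and $\rho'_{12,34}$ gives
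\[
[q,d_1]=[q,d_2]=[q,p]=[q,q]=0 .
\]
So $T'\in\Sym^2E$, and the previous case gives $\dim L(E',F')=1$.

\emph{Types $(5,2)$, $(3,4)$ and $(4,3)$.} Take subspaces between $(E,F)$ and the three pairs just constructed. The space $L$ is still one-dimensional.

\begin{proof}[Proof of Theorem A]
An extremal element without full support is as in case 1. One with full support is primitive by Proposition~\ref{product}. Its type is in \eqref{types} by Proposition~\ref{list}, and it has the form \eqref{normal} by Propositions~\ref{three} and~\ref{explicit}. It satisfies the rank condition by \eqref{dimL}.

Conversely, the tensors in case 1 are extremal. Those in case 2 lie in $\CW$ by Proposition~\ref{explicit} and are extremal by \eqref{dimL}. The remaining assertions are Proposition~\ref{six} and the constructions of this subsection.
\end{proof}

\begin{rem}
By Lemma~\ref{deform}, there is a $34$-dimensional family of extremal elements of type $(5,3)$ in the $55$-dimensional space $W$. For types $(4,4)$ and $(3,5)$ the lemma gives dimensions $31$ and $26$.
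\end{rem}

\section{Faces in arbitrary dimension}\label{s:univ}
\begin{proof}[Proof of Theorem B]
Let $\mathcal K$ be a linear spectrahedron. We bring it to the form of Lemma~\ref{graph} in three steps.

\emph{Step 1: non-negative entries.} Let $\mathbf 1$ be the vector of ones. The injective linear map
\[
X\mapsto\begin{pmatrix}t&t\mathbf 1^t\\t\mathbf 1&X+t\mathbf 1\mathbf 1^t\end{pmatrix},\qquad t=\tr X,
\]
sends $X$ to a matrix congruent to $t\oplus X$. If $X\ge0$, all entries of the image are non-negative, since $|X_{ij}|\le t$. We may therefore assume that
\[
\mathcal K=\Big\{X\ge0:\sum_{i,j}c^\nu_{ij}X_{ij}=0\text{ for all }\nu\Big\},
\]
with finitely many $\nu$, and that all elements of $\mathcal K$ have non-negative entries.

\emph{Step 2: orthogonality conditions.} Let $\R^k$ have a basis consisting of vectors $\eta_i$ and $\epsilon_{\nu ij}$. Impose on a symmetric form $Y$ that each $\epsilon_{\nu ij}$ is orthogonal to all other basis vectors, and that
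\[
\eta_i+\epsilon_{\nu ij}\ \perp\ \eta_j-\epsilon_{\nu ij},\qquad
\sum_{i,j}\epsilon_{\nu ij}\ \perp\ \sum_{i,j}c^\nu_{ij}\epsilon_{\nu ij}.
\]
Put $X_{ij}=Y(\eta_i,\eta_j)$. The first relation says $Y(\epsilon_{\nu ij},\epsilon_{\nu ij})=X_{ij}$, and the second is then the $\nu$-th equation of $\mathcal K$. So the solutions $Y\ge0$ form a cone $\mathcal K_1$ linearly isomorphic to $\mathcal K$.

Let $u_1,\dots,u_l$ list the basis vectors and the vectors in the last display, each three times. Any $l-2$ of them span $\R^k$. Let $\mathcal E$ be the set of pairs $a<b$ for which $u_a\perp u_b$ is not one of the imposed conditions. For such a pair, $Y(u_a,u_b)$ is a combination of entries of $X$ whose coefficients have one sign. Hence there are signs $\sigma_{ab}$ with $\sigma_{ab}Y(u_a,u_b)\ge0$ on $\mathcal K_1$.

\emph{Step 3: removing triangles.} Enlarge $\R^k$ by new basis vectors $\phi_g$, $g\in\mathcal E$. For $g=(a,b)$ put $\mu_{ag}=1$ and $\mu_{bg}=-\sigma_{ab}$. Define
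\[
v_g=\phi_g,\qquad v_a=u_a+\sum_{g\ni a}\mu_{ag}\phi_g .
\]
Consider the bipartite graph on $\{1,\dots,l\}\sqcup\mathcal E$ in which $a$ is joined to $g$, with sign $\mu_{ag}$, when $a\in g$. Suppose the ends of an edge $\{a,g\}$ are removed, where $b$ is the other index of $g$. The remaining vectors still span: they give all $\phi_{g'}$ with $g'\ne g$, then all $u_c$ with $c\notin g$, and finally $\phi_g$ from $v_b$. So Lemma~\ref{graph} applies.

Let $Y'$ vanish on non-adjacent pairs. Then the $\phi_g$ are mutually orthogonal. Each $\phi_g$ is orthogonal to the $u_c$ with $c\notin g$, and hence to $\R^k$. Let $Y$ be the restriction of $Y'$ to $\R^k$. The conditions $Y'(v_a,v_b)=0$ say that $Y$ satisfies the relations of Step 2, and that
\[
Y'(\phi_g,\phi_g)=\sigma_{ab}Y(u_a,u_b)\qquad\text{for }g=(a,b).
\]
Thus $Y'$ is a linear function of $Y$, and $Y'\ge0$ if and only if $Y\in\mathcal K_1$. The sign conditions of Lemma~\ref{graph} then hold automatically, since $\mu_{ag}Y'(v_a,v_g)=Y'(\phi_g,\phi_g)$. The face $\CW\cap L(E,F)$ is therefore linearly isomorphic to $\mathcal K$.
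\end{proof}

\section{Positivity bounds and applications}\label{s:bounds}
The cone $\CW$ is generated by its extremal elements, and every tensor \eqref{normal} with admissible data lies in it. Theorem A therefore gives a complete system of bounds in which the rank condition does not appear.

\begin{cor}
Suppose $\dim V=4$. Then $M\in\CW^*$ if and only if $M$ satisfies the three-flavor bounds of Ref.~\cite{B+} on every three-dimensional subspace of $V^*$, and
\[
\sum_{a\in I}M(\gamma_a,\gamma_a)+\sum_{b=1}^mM(\delta_b,\delta_b)+\frac{M(\adj N,\adj N)}{\det N}+M(\rho)\ge0
\]
for all admissible data of the types \eqref{types}.
\end{cor}

For three flavors, the elastic bounds suffice for amplitudes invariant under all sign changes of a basis \cite[Section 5.2.2]{B+}. This fails for four flavors.

\begin{cor}
Every $M\in\CW^*$ with four flavors satisfies
\begin{multline*}
M_{1111}+2M_{2222}+M_{3333}+2M_{4444}+2(M_{1212}+M_{2323}+M_{3434}+M_{1414})\\
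+4(M_{1122}+M_{2233}-M_{3344}+M_{1144})\ge0 .
\end{multline*}
Even for $\mathbb Z_2^{\,4}$-invariant $M$, this does not follow from the elastic bounds together with all three-flavor bounds.
\end{cor}
\begin{proof}
By Lemma~\ref{graph}, the left side is $M(S^{\rm I})$. The elements of $\CW$ without full support form a closed set, and since $\CW$ has a compact base, they generate a closed cone. This cone does not contain $S^{\rm I}$, which is extremal and has full support. Hence some $M$ is non-negative on the cone and negative on $S^{\rm I}$. Both the cone and $S^{\rm I}$ are invariant under sign changes, so we may average $M$ over $\mathbb Z_2^{\,4}$.
\end{proof}

\end{document}
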